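\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cY{{\mathcal Y}}
\def\bB{{\mathbb B}}
\def\bC{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bP{{\mathbb P}}
\def\fX{{\mathfrak X}_\sigma}
\let\ep=\varepsilon

\begin{document}
\title[The parabolic vanishing theorem]{An Elementary Proof of the Vanishing Theorem\\ for Parabolic Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A jet differential with values in the dual of an ample line bundle vanishes along every entire curve. P\u aun and Sibony proved that the plane can be replaced by a parabolic Riemann surface whose Euler characteristic grows more slowly than the area of the curve. We give a short proof of their theorem, which uses neither the logarithmic derivative lemma nor the tower of jet spaces. The value of the jet differential along a curve is a lift of that curve to the affine cone. By Cauchy's inequalities, such a lift is bounded in the Poincar\'e metric, and the Gauss--Bonnet formula then gives the result. The argument also yields the best possible constant in the growth condition.
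\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective manifold, and let $A$ be an ample line bundle on $X$, with a metric whose Chern form $\omega$ is positive. Jet differentials with values in $A^{-1}$ impose differential equations on the entire curves of $X$. We are concerned here with curves defined on more general surfaces.

Throughout, $\cY$ is a connected, non-compact \emph{parabolic} Riemann surface. As in \cite{PS}, it is given with a smooth exhaustion $\sigma:\cY\to[1,\infty[$ such that $\tau:=\log\sigma$ is harmonic outside a compact set, and
$$\int_\cY dd^c\tau=1,\qquad\hbox{where } d^c:=\frac{\sqrt{-1}}{4\pi}(\overline\partial-\partial).\leqno(1)$$
Let $\bB(r):=(\sigma<r)$. The mean Euler characteristic of $(\cY,\sigma)$ and the characteristic function of a real measure $\alpha$ on $\cY$ are
$$\fX(r):=\int_1^r\big|\chi(\bB(s))\big|\frac{ds}{s},\qquad T_\alpha(r):=\int_1^r\frac{ds}{s}\int_{\bB(s)}\alpha .$$
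For a holomorphic map $f:\cY\to X$ we write $T_{f,A}:=T_{f^\star\omega}$.
\smallskip

\noindent Our goal is to give a simple proof of the following statement.

\begin{theorem}\label{main}
Let $\cP$ be an invariant jet differential on $X$, of order $k$ and degree $m\geq1$, with values in $A^{-1}$. Let $f:\cY\to X$ be a non-constant holomorphic map such that
$$\limsup_{r\to\infty}\frac{\fX(r)}{T_{f,A}(r)}<\frac1m.\leqno(\ddagger)$$
Then $\cP(j_kf)$ vanishes identically on $\cY$.
\end{theorem}

The vanishing theorem of M.~P\u aun and N.~Sibony \cite[Theorem 1.3]{PS} is the case where the upper limit is zero. (That condition does not depend on the Hermitian form used to measure areas, since $X$ is compact.) Their theorems of Bloch and Ax--Lindemann type are derived from it; their results on foliations rest on other arguments, and are not discussed here. In section 4 we also treat logarithmic and non-invariant differentials, and we show that the constant $1/m$ is optimal.
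\medskip

For $\cY=\bC$ the result goes back to A.~Bloch \cite{Bl}, Green--Griffiths \cite{GG}, Siu--Yeung \cite{SY} and J.-P.~Demailly \cite{De1}, \cite{De2}. It is proved either by the logarithmic derivative lemma, or by constructing metrics of negative curvature on a tower of jet spaces. The first method is the one adapted in \cite{PS}. It requires a trivialization of $T_\cY$, parabolic versions of the first main theorem and of the logarithmic derivative lemma in all orders, and a bound for the characteristic functions of the lifts of $f$ to the tower. Logarithmic derivatives remain the tool in later work, see e.g.\ \cite{RS}, \cite{HR} and \cite[Lemma 2.6]{GHX}.
\smallskip

\noindent None of this is needed below. There are two steps.
\smallskip

\noindent $\bullet$ If $A$ is very ample and $g$ is a disk in $X$, then $G=\cP(j_kg)$ is a system of homogeneous coordinates for $g$. Where $|G|$ is almost maximal, $G$ varies slowly. Then $g$ varies slowly too, and this bounds $G$, which is a polynomial in the derivatives of $g$. We obtain a Schwarz lemma for $\cP$ (Lemma \ref{schwarz}).
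\smallskip

\noindent $\bullet$ It follows that, unless $\cP(j_kf)\equiv0$, the area of $f$ grows at most $m$ times as fast as the normalized Poincar\'e area of $\cY$. The latter is compared with $\fX$ by the Gauss--Bonnet formula (Proposition \ref{area}).
\smallskip

\noindent The other tools are Cauchy's inequalities, the classical Schwarz lemma, Green's formula and the uniformization theorem.
\medskip

Several ingredients are borrowed. The choice of an almost maximal point is the device of Landau's proof of Bloch's covering theorem, and of the lemmas of Zalcman \cite{Za} and Brody \cite{Br}. It is also well known that Liouville's theorem gives the vanishing for entire curves \emph{with bounded derivative}, cf.\ \cite{De3}. What we add is to maximize $\cP(j_kg)$ instead of $g'$, and to recover $g$ from it; we are not aware of an earlier occurrence of this argument. Proposition \ref{area} is an instance of the curvature method of Ahlfors and Chern \cite{Ch}. The closest statement is the second main theorem of Brotbek--Brunebarbe \cite{BB} for negatively curved metrics on parabolic surfaces. It is applied in \cite{BB} and \cite{HR} to hyperbolically embedded targets, for which a Schwarz lemma holds by hypothesis. We prove directly the version that we need.

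\section{Preliminaries}

\subsection{Jet differentials and the affine cone}

Let $\cP$ be a jet differential of order $k$ and degree $m\geq 1$ with values in $A^{-1}$. To each holomorphic map $g$ from an open subset of $\bC$ to $X$ it associates a holomorphic section of $g^\star A^{-1}$, given in a chart of $X$ by
$$\cP(j_kg)=\sum_{|\alpha_1|+2|\alpha_2|+\dots+k|\alpha_k|=m}a_\alpha(g)\,(g')^{\alpha_1}\cdots(g^{(k)})^{\alpha_k}.\leqno(2)$$
Here the $a_\alpha$ are local holomorphic sections of $A^{-1}$. One calls $\cP$ \emph{invariant} if $\cP(j_k(g\circ\varphi))=(\varphi')^m\,\cP(j_kg)\circ\varphi$ for every change of variable $\varphi$. Invariance is not assumed in this section.

Suppose that $A$ is very ample. Then $X\subset\bP^N$, and the fiber of $A^{-1}=\cO(-1)|_X$ at $x$ is the line $x\subset\bC^{N+1}$ itself. Thus $G:=\cP(j_kg)$ is a holomorphic map with values in $\bC^{N+1}$, and
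$$g(z)=[G(z)]\quad\hbox{whenever } G(z)\neq0.\leqno(3)$$

We cover $X$ by finitely many open sets $U_i$, each relatively compact in a chart. On $U_i$ the coordinates and the coefficients $a_\alpha$ are bounded. If $g$ maps a disk $\bD(a,R)$ into $U_i$, Cauchy's inequalities bound $|g^{(p)}(a)|$ by a fixed multiple of $R^{-p}$. By (2), there is a constant $C_0$, independent of $g$, $a$ and $R$, such that
$$g\big(\bD(a,R)\big)\subset U_i\ \hbox{ for some } i\quad\Longrightarrow\quad|G(a)|\leq C_0R^{-m}.\leqno(4)$$
Moreover, by the Lebesgue number lemma there exists $\ep\in\,]0,1[$ such that, for every $v\in\bC^{N+1}\setminus\{0\}$ with $[v]\in X$,
$$\big\{[w]\in X:\ |w-v|<\ep|v|\big\}\ \hbox{ is contained in some } U_i.\leqno(5)$$

\subsection{A Schwarz lemma}

The next statement is the main point of the article.

\begin{lemma}\label{schwarz}
Assume that $A$ is very ample. There exists a constant $C$ such that, for every $R>0$ and every holomorphic map $g:\bD(0,R)\to X$,
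$$|\cP(j_kg)(0)|\leq CR^{-m}.$$
\end{lemma}

\begin{proof}
By a limit over smaller radii, we may assume that $g$ is holomorphic near the closed disk. We may also assume that $G(0)\neq0$. Let $a$ be a point where $(R-|z|)^m|G(z)|$ is maximal, and let $s:=(R-|a|)/2>0$. On $\bD(a,s)$ we have $R-|z|\geq s$, hence $|G|\leq2^m|G(a)|$. The classical Schwarz lemma gives
$$|G(z)-G(a)|\leq2^{m+1}|G(a)|\,\frac{|z-a|}{s},\qquad z\in\bD(a,s).$$
Put $c:=\ep/2^{m+1}$. On $\bD(a,cs)$ we get $|G-G(a)|<\ep|G(a)|$. By (3) and (5), $g$ maps this disk into some $U_i$. Therefore (4) applies, and
$$R^m|G(0)|\leq(2s)^m|G(a)|\leq(2s)^m\,C_0(cs)^{-m}=C_0(2/c)^m .$$
This proves the lemma.
\end{proof}

\noindent If $g$ is defined on $\bC$, we can apply the lemma at any center and let $R\to\infty$. This gives $\cP(j_kg)\equiv0$, which is the classical vanishing theorem.

\section{The Poincar\'e Area of a Parabolic Riemann Surface}

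From now on we regard $\fX$ and $T_\alpha$ as functions of $t=\log r$. We write $B_t:=(\tau<t)$ and $S_t:=(\tau=t)$, so that
$$\fX(t)=\int_0^t|\chi(B_s)|\,ds,\qquad T_\alpha(t)=\int_0^tds\int_{B_s}\alpha=\int_{B_t}(t-\tau)\,\alpha .$$

We fix a large regular value $t_0$ of $\tau$, such that $\tau$ is harmonic on $(\tau>t_0-1)$. The function $\tau$ is not constant on any component of this set, since such a component would be open and closed in $\cY$. Hence the holomorphic form $\partial\tau$ has isolated zeros there. We say that a property holds for \emph{generic} $t$ if it holds for all $t\geq t_0$ outside a closed discrete set. As $\tau$ is proper, a generic $t$ is a regular value. For such $t$, the form $d^c\tau$ induces on $S_t$ a probability measure $\mu_t$, by (1) and Stokes' theorem.

Let $w$ be a real function on $\cY$ \emph{with logarithmic singularities}. By this we mean that $w$ is smooth outside a closed discrete set, near each point of which it is the sum of a smooth function and a multiple of $\log|z|^2$. We take $dd^cw$ in the sense of currents. Green's formula on $B_t$, applied to $w$ and $t-\tau$, reads
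$$T_{dd^cw}(t)=\int_{S_t}w\,d\mu_t-\int_\cY w\,dd^c\tau\leqno(6)$$
for generic $t$. The last integral is a finite constant, because $dd^c\tau$ is smooth with compact support.
\smallskip

Suppose now that the universal cover of $\cY$ is the unit disk $\bD$. Let $\lambda^2|dz|^2$ be the local expression of the Poincar\'e metric of $\cY$, of curvature $-1$, and let $\rho$ be its area form divided by $2\pi$. The curvature equation is $dd^c\log\lambda^2=\rho$.

\begin{proposition}\label{area}
We have $\displaystyle\limsup_{t\to\infty}\frac{\fX(t)}{T_\rho(t)}\geq1$.
\end{proposition}

\begin{proof}
Write $T:=T_\rho$. For $t\geq t_0$ the derivative $T'(t)=\int_{B_t}\rho$ is continuous, positive and increasing; in particular $T\to\infty$. We define a function $v$ on $(\tau\geq t_0)$ by
$$\rho=e^v\,d\tau\wedge d^c\tau,$$
and we extend it smoothly to $B_{t_0}$. It has logarithmic singularities, located at zeros of $\partial\tau$. For generic $t$ we have $T''(t)=\int_{S_t}e^v\,d\mu_t$.

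Near a point of a generic $S_t$, take a holomorphic coordinate $z=\tau+\sqrt{-1}\,\theta$. Then $e^v=2\lambda^2$, and along $S_t$ we have
$$2\pi\,d^cv=\frac{\partial\log\lambda}{\partial\tau}\,d\theta=\kappa\,d\ell,$$
where $\kappa$ is the geodesic curvature of $S_t$ and $d\ell$ is its length element. By the formulas of Stokes and Gauss--Bonnet,
$$\int_{B_t}dd^cv=\int_{S_t}d^cv=\chi(B_t)+\int_{B_t}\rho.\leqno(7)$$
We integrate (7) from $t_0$ to $t$, and we use (6) and the concavity of the logarithm. For generic $t$ this gives
$$T(t)\leq\fX(t)+\int_{S_t}v\,d\mu_t+\cO(1)\leq\fX(t)+\log T''(t)+\cO(1).\leqno(8)$$

If the proposition fails, there exists $\delta\in\,]0,1/3[$ such that $\fX\leq(1-3\delta)T$ for large $t$. By (8) we have $T''\geq e^{2\delta T}$ for large generic $t$. Hence the continuous function $(T')^2-\delta^{-1}e^{2\delta T}$ is eventually non-decreasing. Since $\delta<1$ and $T\to\infty$, it follows that $T'\geq e^{\delta T}$ for large $t$. This means that $(e^{-\delta T})'\leq-\delta$ on a half-line, which is impossible for a positive function.
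\end{proof}

\section{The Vanishing Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
As $f$ is not constant, $T_{f,A}\to\infty$. By (6), a change of metric on $A$ changes $T_{f,A}$ by a bounded term, so it does not affect $(\ddagger)$. Neither does the replacement of $(\cP,A,m)$ by $(\cP^q,A^q,qm)$. We may therefore assume that $A$ is very ample and that $\omega$ is the Fubini--Study form.

By invariance, the expression $F:=\cP(j_kf)\,dz^m$ does not depend on the local coordinate $z$. It is a holomorphic $m$-differential on $\cY$ with values in $\bC^{N+1}$. Assume that $F\not\equiv0$, and let $p:\widetilde\cY\to\cY$ be the universal covering. We have
$$p^\star F=\cP\big(j_k(f\circ p)\big)\,dz^m,$$
so Lemma \ref{schwarz} excludes the case $\widetilde\cY=\bC$. Hence $\widetilde\cY=\bD$. The map $p$ is a local isometry for the Poincar\'e metrics, and $p(0)$ can be chosen to be any point of $\cY$. Thus Lemma \ref{schwarz}, with $R=1$, shows that the globally defined function
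$$w:=\log\frac{|\cP(j_kf)|^2}{\lambda^{2m}}$$
is bounded from above on $\cY$.

By (3), near each point $\cP(j_kf)$ is the product of a power $z^\nu$, $\nu\geq0$, and a holomorphic lift of $f$ to $\bC^{N+1}\setminus\{0\}$. So $w$ has logarithmic singularities, and
$$dd^cw\geq f^\star\omega-m\rho.$$
Since $w$ is bounded from above, formula (6) gives
$$T_{f,A}(t)\leq m\,T_\rho(t)+\cO(1)\leqno(9)$$
for generic $t$, hence for all $t\geq t_0$ by continuity. By Proposition \ref{area} we obtain $\limsup\fX/T_{f,A}\geq1/m$, which contradicts $(\ddagger)$.
\end{proof}

\subsection{Logarithmic and non-invariant differentials}

The same proof gives the variants stated in \cite[Theorems 4.2 and 4.4]{PS} for subdomains of $\bC$, and it gives them for every $\cY$. Let $D$ be a simple normal crossing divisor on $X$, possibly empty. In a chart where $D=(x_1\cdots x_l=0)$, a \emph{logarithmic} jet differential is given by (2), with the derivatives of $g_1,\dots,g_l$ replaced by those of $\log g_1,\dots,\log g_l$.

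\begin{theorem}\label{log}
Let $\cP$ be a logarithmic jet differential on $(X,D)$, not necessarily invariant, of degree $m\geq1$ and with values in $A^{-1}$. If a non-constant holomorphic map $f:\cY\to X\setminus D$ satisfies $(\ddagger)$, then $\cP(j_kf)\equiv0$ in every local coordinate of $\cY$.
\end{theorem}

\begin{proof}
In the preceding argument, invariance was used only to see that $F$ is well defined, and the absence of poles was used only to obtain (4). We check these two points.
\smallskip

\noindent $\bullet$ For the first one we use Demailly's induction on the degree, cf.\ \cite{De2}, \cite{De3}. By the chain rule,
$$\cP\big(j_k(g\circ\varphi)\big)=(\varphi')^m\,\cP(j_kg)\circ\varphi+\sum_\beta(\varphi')^{\beta_1}\cdots(\varphi^{(k)})^{\beta_k}\,\cP_\beta(j_kg)\circ\varphi.$$
The sum runs over the $\beta$ with $\beta_1+2\beta_2+\dots+k\beta_k=m$ and $\beta_1\neq m$; it is empty if $m=1$. Each $\cP_\beta$ is a logarithmic jet differential with values in $A^{-1}$, of degree $\beta_1+\dots+\beta_k\in[1,m-1]$. The identity determines $\cP_\beta$ uniquely, so it is defined on all of $X$. By induction the $\cP_\beta$ vanish along $f$. Hence $\cP(j_kf)\,dz^m$ does not depend on the coordinate.
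\smallskip

\noindent $\bullet$ Let $s_D$ be the canonical section of $\cO(D)$. We replace $\cP$ by $\cQ:=s_D\cP^q$, which has degree $qm$ and values in the dual of $L:=A^q\otimes\cO(-D)$. We have $T_{f,L}\geq(q-b)T_{f,A}+\cO(1)$, with $b$ independent of $q$. So for $q$ large, $L$ is very ample and $(\ddagger)$ holds for the pair $(L,qm)$.

We choose the charts so that $D=(x_1\cdots x_l=0)$ and $|x_j|<1$ for all $j$. If $g$ maps $\bD(a,R)$ into $U_i\setminus D$ and $j\leq l$, then $\log g_j$ is holomorphic with negative real part. Carath\'eodory's inequality for such functions states that
$$\big|(\log g_j)^{(n)}(a)\big|\leq2\,n!\,R^{-n}\log\frac1{|g_j(a)|},\qquad n\geq1.$$
The factor $g_1(a)\cdots g_l(a)$ coming from $s_D$ absorbs all powers of these logarithms. Thus (4) holds for $\cQ$, with exponent $qm$, for the disks which avoid $D$. Lemma \ref{schwarz} follows for these disks, and they are the only ones used in the proof of Theorem \ref{main}. We get $\cQ(j_kf)\equiv0$, hence $\cP(j_kf)\equiv0$.
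\end{proof}

\begin{rem}{\rm
The case of the unit disk, considered in \cite[Remark 4.7]{PS}, is immediate. Let $g:\bD\to X$ be holomorphic with $G=\cP(j_kg)\not\equiv0$; as above, we may take $A$ very ample. Lemma \ref{schwarz} gives $|G(z)|\leq C(1-|z|)^{-m}$. Since $dd^c\log|G|^2\geq g^\star\omega$, the usual Jensen formula yields
$$\int_0^r\frac{ds}{s}\int_{|z|<s}g^\star\omega\leq m\log\frac1{1-r}+\cO(1)$$
as $r\to1$, with no exceptional set of radii.}
\end{rem}

\subsection{An example}

We show that equality cannot be allowed in $(\ddagger)$. Let $X$ be a compact curve of genus $\gamma\geq2$, let $A=K_X^m$, and let $\cP(j_1g):=(g')^{\otimes m}$. We choose a real harmonic $1$-form $\eta$ on $X$ whose group of periods is $\mathbb Z$. Let $f:\cY\to X$ be the infinite cyclic covering on which $f^\star\eta=dh$. The function $h$ is harmonic and proper, and a generator of the covering group changes it into $h+1$. Hence $\cY$ is parabolic, with $\tau=c|h|$ outside a compact set, where $c>0$ is determined by (1).

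When $t$ increases by $c$, the set $B_t$ gains two copies of $X$ cut along circles. So $\int_{B_t}f^\star\omega$ increases by $2m(2\gamma-2)$, while $\chi(B_t)$ decreases by $2(2\gamma-2)$. It follows that $\fX/T_{f,A}\to1/m$. On the other hand $\cP(j_1f)$ has no zeros, since $f$ is unramified.

\begin{thebibliography}{GHX}

\bibitem[Bl]{Bl} A.~Bloch, \emph{Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension}, J. Math. Pures Appl. \textbf{5} (1926), 19--66.

\bibitem[Br]{Br} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[BB]{BB} D.~Brotbek, Y.~Brunebarbe, \emph{Arakelov--Nevanlinna inequalities for variations of Hodge structures and applications}, arXiv:2007.12957.

\bibitem[Ch]{Ch} S.-S.~Chern, \emph{Complex analytic mappings of Riemann surfaces I}, Amer. J. Math. \textbf{82} (1960), 323--337.

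\bibitem[De1]{De1} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 285--360.

\bibitem[De2]{De2} J.-P.~Demailly, \emph{Vari\'et\'es hyperboliques et \'equations diff\'erentielles alg\'ebriques}, Gaz. Math. \textbf{73} (1997), 3--23.

\bibitem[De3]{De3} J.-P.~Demailly, \emph{Recent results on the Kobayashi and Green--Griffiths--Lang conjectures}, arXiv:1801.04765.

\bibitem[GG]{GG} M.~Green, P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer (1980), 41--74.

\bibitem[GHX]{GHX} B.~Guo, L.~Hou, S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[HR]{HR} Y.~He, M.~Ru, \emph{Nevanlinna pair and algebraic hyperbolicity}, arXiv:2102.04624.

\bibitem[PS]{PS} M.~P\u aun, N.~Sibony, \emph{Value distribution theory for parabolic Riemann surfaces}, arXiv:1403.6596.

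\bibitem[RS]{RS} M.~Ru, N.~Sibony, \emph{The Second Main Theorem in the hyperbolic case}, arXiv:1712.09576.

\bibitem[SY]{SY} Y.-T.~Siu, S.-K.~Yeung, \emph{Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees}, Amer. J. Math. \textbf{119} (1997), 1139--1172.

\bibitem[Za]{Za} L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
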